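\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A sharp criterion for regularity preservation in Kolmogorov equations with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For It\^o equations with polynomial coefficients and finite moments, we determine how much regularity the Kolmogorov equation preserves. Remove from the derivative of the flow its component in the span of the Lie brackets, and let $p^*$ be the critical exponent for the moments of what remains. H\"older regularity of every non-integer order below $p^*$ is preserved. If the leaves of the bracket distribution are embedded, no order above $p^*$ is preserved. The criterion joins H\"ormander's condition to Lyapunov conditions on the derivative flow and imposes no Lipschitz, monotonicity or rank assumption. It yields classical solutions when $p^*>2$ and, given a polynomial Lyapunov function, weak order one for a stopped Euler scheme when $p^*>4$. The Lorenz system with multiplicative noise is shown to have $p^*=0$.
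\end{abstract}

\section{Introduction}

Fix $T>0$, let $b:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$ have polynomial entries, and let $X^x$ solve
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x.
\end{equation}
Write $L$ for the generator. For a polynomial $c\ge0$, the candidate solution of the Kolmogorov equation
\begin{equation}\label{kol}
\partial_tu=Lu-cu,\qquad u(0,\cdot)=f,
\end{equation}
is $P^c_tf(x)=\E[f(X^x_t)\exp(-\int_0^tc(X^x_r)dr)]$. We ask when $P_t^cf$ is as regular as $f$.

Two kinds of sufficient condition are known. One is hypoellipticity \cite{Hor67}. The other is integrability of the derivative $J^x_t=D_xX_t^x$, which follows from global Lipschitz continuity \cite{Kry99}, from monotonicity \cite{Cer}, or from the logarithmic Lyapunov conditions of Chak \cite{Chak}; see also \cite{CHJ,SK}. Neither kind implies the other, as is discussed in \cite[Section 1.1]{Chak}. Hairer, Hutzenthaler and Jentzen \cite{HHJ} showed that regularity can be lost when both fail, even for quadratic coefficients. The purpose of this paper is to replace these conditions by a single one which is also necessary.

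Our standing hypothesis concerns only the size of the solution.

\begin{assumption}\label{A}
There is a continuous weight $w$ on $\R^n$, with $w(x)\ge2+|x|$ and $w(y)\le w(x)^C$ whenever $|x-y|\le1$, with the following property. The solutions of \eqref{sde} exist on $[0,T]$, and for every $p$ there are $C,q$ such that
\[
\E\sup_{t\le T}w(X^x_t)^p\le Cw(x)^q\qquad\text{for all }x.
\]
\end{assumption}

The typical choice is $w=2+|x|$. For $s>0$, a family of functions is called \emph{bounded in $C^s_w$} if there are $C,q$ such that $\|f\|_{C^s(B_1(x))}\le Cw(x)^q$ for all $x$ and all its members $f$. Here $B_1(x)$ is the unit ball around $x$ and $C^s$ is the usual H\"older space.

Let $V_1,\dots,V_d$ be the columns of $\sigma$ and let $V_0=b-\frac12\sum_iDV_i\,V_i$ be the Stratonovich drift. Let $\fB$ consist of $V_1,\dots,V_d$ and all Lie brackets $[\dots[V_{i_1},V_{i_2}],\dots,V_{i_k}]$ with $k\ge2$ and $0\le i_j\le d$. Put
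\[
\cL(x)=\operatorname{span}\{A(x):A\in\fB\},\qquad \Pi(x)=\text{orthogonal projection onto }\cL(x)^\perp .
\]
The parabolic H\"ormander condition says that $\Pi=0$. We call $\Pi(X^x_t)J^x_t$ the \emph{transverse derivative process}. Let $p^*\in[0,\infty]$ be the supremum of those $p>0$ for which there are $C,q$ with
\begin{equation}\label{H}
\sup_{t\le T}\E\,\|\Pi(X^x_t)J^x_t\|^p\le Cw(x)^q\qquad\text{for all }x,
\end{equation}
and let $p^*=0$ if there is no such $p$.

We say that $(t,x)$ \emph{has an embedded leaf} if $X^x_t$ almost surely lies in an embedded submanifold $M\subset\R^n$ with $T_yM=\cL(y)$ for all $y\in M$. This holds for all $(t,x)$ if $\sigma=0$. By Lemma~\ref{inv}, it also holds for all $(t,x)$ if each nonempty set $\{\dim\cL=j\}$ is a $j$-dimensional submanifold.

\begin{theorem}\label{main}
Let Assumption~\ref{A} hold and let $s>0$ be a non-integer.
\begin{enumerate}[label=(\roman*)]
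\item If $s<p^*$, then for every polynomial $c\ge0$ and every family $\mathcal F$ bounded in $C^s_w$, the family
$\{P^{\eps c}_tf: f\in\mathcal F,\ t\in[0,T],\ \eps\in[0,1]\}$
is bounded in $C^s_w$.
\item If $s>p^*$ and every $(t,x)$ has an embedded leaf, then the conclusion of (i) is false. Unless $p^*$ is a positive even integer, it is already false for $c=0$.
\end{enumerate}
\end{theorem}

So, with embedded leaves, the equation preserves exactly as many derivatives as the transverse derivative process has moments. In particular, it preserves all orders of regularity if and only if $p^*=\infty$. Part (i) puts no restriction on the geometry: the dimension of $\cL$ may jump along singular algebraic sets, and leaves may be dense. The full derivative $J^x_t$ need not have any finite moment. Every value of $p^*$ in $[0,\infty]$ occurs (Section~\ref{examples}).

\begin{theorem}\label{cons}
\begin{enumerate}[label=(\roman*)]
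\item Let Assumption~\ref{A} hold, let $2<s<p^*$ and $f\in C^s_w$. Then $u=P^c_tf$ belongs to $C^{1,2}([0,T]\times\R^n)$ and solves \eqref{kol}. It is the only such solution that is bounded by a power of $w$.
\item Let $\cV\ge1+|x|^2$ be a polynomial with $L\cV^m\le C_m\cV^m$ for all $m\in\mathbb N$, and suppose that $p^*>4$ for $w=2+|x|$. For all sufficiently small $\theta>0$, the scheme with step $\delta=T/N$ given by $Y_0=x$ and
\[
Y_{k+1}=Y_k+\one_{\{|Y_k|\le\delta^{-\theta}\}}\big(b(Y_k)\delta+\sigma(Y_k)(W_{(k+1)\delta}-W_{k\delta})\big)
\]
satisfies $|\E f(X^x_T)-\E f(Y_N)|\le C\delta$ for every $f\in C^5_w$, with $C$ independent of $N$.
\end{enumerate}
\end{theorem}

\subsection{Loss of regularity and earlier work}

The polynomial counterexample of \cite{HHJ} has $b(x)=(x_1x_2,-x_1^2)$ and $\sigma(x)=(0,x_2)^\top$. On the half-line $\{x_1=0,\ x_2>0\}$ the second coordinate is a geometric Brownian motion, and the transverse derivative is the exponential of its time integral. Hence $p^*=0$. Theorem~\ref{main} says that, for polynomial coefficients, a lack of transverse moments is the only possible cause of such a loss.

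The restriction on the coefficients cannot simply be dropped. The second counterexample of \cite{HHJ} has the bounded analytic drift $(\cos(x_3e^{x_2^3}),0,0)$ and additive noise in $x_2$. There $J^x_t$ is the identity when $x_3=0$, and $\cL$ is the $(x_1,x_2)$-plane when $x_3\ne0$. Thus $\|\Pi J\|\le1$, and yet H\"older continuity is lost \cite[Theorem 3.1]{HHJ}. Further smooth counterexamples are given in \cite{JKMY}. We note that \cite{Chak} allows non-polynomial coefficients, which we do not. We also leave open the endpoint $s=p^*$ and the converse for leaves that are not embedded.

Several ideas in the proof have precedents. Correcting the derivative process in directions that the noise can reach is the principle behind Krylov's quasiderivatives \cite{Kry04} and the gradient bounds of Hairer and Mattingly \cite{HM}. Regularity along $\cL$ comes from Kusuoka's estimates \cite{Kus03}; uniform and localised versions appear in \cite{Kus12}, and the geometry of the leaves is studied in \cite{CCDO}. The relevance of moments of the linearisation near an invariant set goes back to Baxendale and Stroock \cite{BS}.

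The new difficulty is that \eqref{H} is not a stable condition. The projection $\Pi$ is discontinuous, the corrections become arbitrarily expensive near the sets where $\dim\cL$ drops, and the flow may separate nearby points at a rate that has no moments. We deal with this by induction on $\dim\cL$. A pair of nearby solutions is followed by a reference point which stays in one stratum and is moved along its leaf after every short time step. From \eqref{H} we build a Lyapunov function which is Lipschitz along the leaves, and this is the only regularity needed to absorb those moves.

Section~\ref{prelim} collects notation and tools. Section~\ref{est} contains the main estimate. Theorems~\ref{main} and~\ref{cons}(i) are proved in Section~\ref{kolsec}, and Theorem~\ref{cons}(ii) in Section~\ref{weak}. Section~\ref{examples} computes $p^*$ in examples, and the appendix proves an interior estimate along the leaves.

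\section{Notation and preliminaries}\label{prelim}

Vector fields are identified with first order operators, so that $L=V_0+\frac12\sum_{i\ge1}V_i^2$. The norms of $C^k_b(\R^n)$ and $C^{k,\alpha}_b(\R^n)$ are written $\|\cdot\|_k$ and $\|\cdot\|_{k,\alpha}$, and $C^s_b=C^{k,\alpha}_b$ for non-integer $s=k+\alpha$. A symmetric $k$-linear form $S$ is normed by $\sup_{|v|=1}|S[v^k]|$, where $S[v^k]=S[v,\dots,v]$; by polarisation this is equivalent to the multilinear norm. The process $J^x$ is the solution of the linearisation of \eqref{sde}. By localisation, $r^{-1}(X^{x+rv}_t-X^x_t)\to J^x_tv$ in probability as $r\to0$.

By Hilbert's basis theorem, the module generated by $\fB$ over the polynomials is generated by finitely many $E_1,\dots,E_\nu\in\fB$. Let $E(x)$ be the matrix with columns $E_i(x)$, so that its range is $\cL(x)$. For $a\in\R^\nu$, let $\Theta_a$ be the time-one flow of $\sum_ia_iE_i$, where it is defined.

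\begin{lemma}\label{inv}
Almost surely $J^x_t\cL(x)=\cL(X^x_t)$ for all $t\le T$. The dimension of $\cL$ is constant along $X^x$ and along the integral curves of $V_0$ and of $\sum_ia_iE_i$.
\end{lemma}
\begin{proof}
The span of $\fB$ is an ideal of the Lie algebra generated by $V_0,\dots,V_d$. Therefore $[V_i,E_j]$ and $[E_i,E_j]$ are polynomial combinations of $E_1,\dots,E_\nu$. It follows that $G_t=(J^x_t)^{-1}E(X^x_t)$ solves a linear equation $dG=\sum_{i\ge0}G\,g_i(X^x_t)\circ dW^i_t$, with polynomial matrices $g_i$ and $W^0_t=t$. So $G_t$ is $E(x)$ times an invertible matrix, which gives the first assertion. The deterministic flows are treated in the same way.
\end{proof}

Let $Z_j=\{\dim\cL\le j\}$, so that $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_n=\R^n$. Let $\lambda_j(x)$ be the $j$-th largest singular value of $E(x)$, with $\lambda_0=\infty$ and $\lambda_j=0$ for $j>\nu$.

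\begin{lemma}\label{loj}
For every $A$ there is $A'$ such that, for all large $R$ and all $1\le j\le n$, the conditions $|z|\le2R$ and $\lambda_j(z)<R^{-A'}$ imply $\dist(z,Z_{j-1})<R^{-A}$.
\end{lemma}
\begin{proof}
By the H\"ormander--{\L}ojasiewicz inequality \cite{Hor58}, a real polynomial $g$ with zero set $Z$, possibly empty, satisfies $C|g(z)|\ge(1+|z|)^{-m}\min(1,\dist(z,Z))^m$ for some $C,m$. Apply this to the sum of the squares of the $j\times j$ minors of $E$. Its zero set is $Z_{j-1}$, and it is at most $C\lambda_1^{2j-2}\lambda_j^2$.
\end{proof}

We use real interpolation in the following form \cite[Section 1.2]{Lun}. If $0<s<s'$ are non-integers and a linear operator has norm $M_0$ on $C^0_b$ and norm $M_1$ on $C^{s'}_b$, then its norm on $C^s_b$ is at most
\begin{equation}\label{interp}
CM_0^{1-s/s'}M_1^{s/s'}.
\end{equation}

Finally, let $U_0,\dots,U_d$ be polynomial vector fields on $\R^m$, and let $\xi^y$ be the local solution of the Stratonovich equation they define, started at $y$. A bounded Borel function $F$ on $[0,h)\times(-1,1)^m$ is called \emph{harmonic} if $F(0,y)=\E F(\tau,\xi^y_\tau)$ for all $y\in(-1,1)^m$ and all stopping times $\tau$ smaller than the exit time of $(t,\xi^y_t)$ from this set. By It\^o's formula, bounded smooth solutions of $(\partial_t+U_0+\frac12\sum U_i^2)F=0$ are harmonic.

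\begin{lemma}\label{interior}
Let the $U_i$ have degree at most $D$ and coefficients bounded by $\Lambda\ge1$, and let $0<h\le1$. Let $A_i$ be formed from $U_0,\dots,U_d$ by the same brackets that form $E_i$ from $V_0,\dots,V_d$. If $F$ is harmonic and $(y_r)_{r\in[0,1]}$ is an integral curve of $\sum_ia_iA_i$ in $[-\frac12,\frac12]^m$, then
\[
|F(0,y_1)-F(0,y_0)|\le C(\Lambda/h)^K|a|\sup|F|.
\]
Here $C$ and $K$ depend only on $m,d,D$ and on the list of brackets.
\end{lemma}

The proof is in the appendix. We shall apply the lemma to prolonged systems. For a function $\phi$, put $\phi^{(k)}(\xi_0,\dots,\xi_k)=\partial_\tau^k\phi(\sum_j\xi_j\tau^j/j!)|_{\tau=0}$. The $k$-th prolongation $U^{[k]}$ of a vector field $U$ has components $U^{(0)},\dots,U^{(k)}$. It is polynomial if $U$ is, and it satisfies $U^{[k]}\phi^{(k)}=(U\phi)^{(k)}$. Prolongation commutes with Lie brackets. The fields $V_i^{[1]}$ drive the process $(X^x_t,J^x_tv)$.

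\section{Estimates from the transverse derivative process}\label{est}

In this section we fix a polynomial $c\ge0$, a number $p>0$ for which \eqref{H} holds, an integer $k\ge0$ and $\alpha\in(0,1]$ such that
\[
s:=k+\alpha<p .
\]
All estimates are uniform in $t\in(0,T]$ and $\eps\in[0,1]$. The letter $K$ denotes an exponent that may increase from line to line and depends only on these data and on $b,\sigma,w,T$. The parameter $R$ is taken large in terms of all exponents that have been chosen, so constants can be absorbed into powers of $R$.

\subsection{The localised semigroup}

Let $\Omega=\{w\le R\}$ and let $\Omega^r$ be its closed $r$-neighbourhood. For fixed $r$ we have $w\le R^K$ and $|x|\le2R$ on $\Omega^r$. Choose smooth functions $\chi,\zeta$ with values in $[0,1]$ and with derivatives bounded independently of $R$, such that
\[
\chi=1\text{ on }\Omega,\quad\operatorname{supp}\chi\subset\Omega^1,\qquad \zeta=1\text{ on }\Omega^{n+6},\quad\operatorname{supp}\zeta\subset\Omega^{n+7}.
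\]
Let $\kappa$ bound the degrees of $V_0,\dots,V_d,c$, and put $\ell=\lceil tR^{2\kappa+2}\rceil$ and $h=t/\ell$. Then $\ell\le R^K$, and $h\ge R^{-K}$ if $\ell\ge2$.

Let $Y^x_r$ be the smooth stochastic flow of the Stratonovich equation with vector fields $\zeta V_i$. Write $Y^x=Y^x_h$ and define
\[
\Gamma^x=\chi(x)\exp\Big(-\eps\int_0^h(\zeta c)(Y^x_r)\,dr\Big),\qquad Qg(x)=\E[\Gamma^xg(Y^x)].
\]
The functions $\sqrt h\,\zeta V_i$, $h\zeta V_0$ and $h\zeta c$, and each of their derivatives, are $O(1/R)$. By the classical moment bounds for derivatives of flows \cite[Chapter 4]{Kun} and the Sobolev embedding, the random variable
\[
\Xi_z=1+\sup_{|x-z|\le1}\sum_{i=1}^{k+2}\big(|D^iY^x|+|D^i\Gamma^x|\big)
\]
has moments of all orders, bounded uniformly in $z$ and $R$. The same holds over shorter time intervals. In particular, $Q$ is bounded on $C^k_b$ and on $C_b^{k,\alpha}$, uniformly in $R$. Using also the Burkholder--Davis--Gundy inequality, we see that the event
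\[
G_z=\Big\{\Xi_z\le R,\ \sup_{r\le h}|Y^z_r-z|\le1\Big\}
\]
satisfies
\begin{equation}\label{bad}
\E[\Xi_z^s\one_{G_z^c}]\le C_NR^{-N}\qquad\text{for every }N.
\end{equation}
If $z\in\Omega^2$, then on $G_z$ we have $Y^z=X^z_h\in\Omega^3$ and $DY^z=J^z_h$.

In the next two lemmas $\ell\ge2$. The first says that $Q$ gains one derivative along $\cL$.

\begin{lemma}\label{gain}
For all $g\in C_b^\infty$, $x\in\R^n$ and $1\le i\le\nu$,
\[
\big|D^{k+1}Qg(x)[E_i(x),\cdot,\dots,\cdot]\big|\le R^K\|g\|_k .
\]
\end{lemma}
\begin{proof}
We may assume that $x\in\Omega^1$. We have $Qg=\chi F(0,\cdot)$, where
\[
F(r,y)=\E\Big[g(Y^y_{h-r})\exp\Big(-\eps\int_0^{h-r}(\zeta c)(Y^y_{r'})\,dr'\Big)\Big].
\]
This function is smooth, satisfies $\|F(r,\cdot)\|_k\le C\|g\|_k$, and solves $(\partial_r+L-\eps c)F=0$ in the interior of $\Omega^{n+6}$. Add a real coordinate $\beta$ and replace $V_0$ by $V_0-\eps c\beta\partial_\beta$. Then $\hat F=\beta F$ solves the equation without potential for the enlarged system. In that system $E_i$ becomes $E_i+\eps c_i\beta\partial_\beta$, for some polynomial $c_i$.

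It follows that $\hat F^{(k)}$ is harmonic for the $k$-th prolongation of the enlarged system, on the unit cube centred at $\xi_0=(x,1)$, $\xi_1=\dots=\xi_k=0$. On this cube $|\hat F^{(k)}|\le C\|g\|_k$. After translating the cube to the origin, the coefficients are at most $R^K$. Apply Lemma~\ref{interior} with $a\to0$ at the point $\xi_0=(x,1)$, $\xi_1=(v,0)$, $\xi_j=0$ for $j\ge2$, where $|v|<\frac12$. This gives
\[
\big|D^k(E_iF+\eps c_iF)(0,x)[v^k]\big|\le R^K\|g\|_k .
\]
The assertion follows from the Leibniz rule.
\end{proof}

The second lemma turns \eqref{H} into a Lyapunov function. For $0\le l\le\ell$, put
\[
\Psi_l(z,v)=|v|^p+\sum_{m=1}^{\ell-l}\E\,|\Pi(X^z_{mh})J^z_{mh}v|^p .
\]

\begin{lemma}\label{lyap}
\begin{enumerate}[label=(\roman*)]
\item For $z\in\Omega^{n+6}$ we have $|v|^p\le\Psi_l(z,v)\le R^K|v|^p$.
\item For $l<\ell$ we have $\E\,\Psi_{l+1}\big(X^z_h,\Pi(X^z_h)J^z_hv\big)=\Psi_l(z,v)-|v|^p$.
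\item There is $K$ with the following property. If $z\in\Omega^3$, $|a|\le\mu\le R^{-K}$, $|v'|\le R|v|$ and $|v''-v'|\le\mu|v|$, then
\[
|\Psi_l(\Theta_az,v'')-\Psi_l(z,v')|\le|v|^p .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{H}. By Lemma~\ref{inv}, $\Pi(X^y_r)J^y_r=\Pi(X^y_r)J^y_r\Pi(y)$ for every $y$. Part (ii) follows from this and the Markov property.

For (iii), assume by homogeneity that $|v|=1$. By the strong Markov property and \eqref{H}, the function
\[
F(r,y,u)=\sum_{m=1}^{\ell-l}\E\,|\Pi(X^y_{mh-r})J^y_{mh-r}u|^p,\qquad 0\le r<h,
\]
is harmonic for the fields $V_i^{[1]}$ and bounded by $R^K$ on the unit cube centred at $(z,0)$. The time-one flow of $\sum_ia_iE_i^{[1]}$ maps $(z,u)$ to $(\Theta_az,D\Theta_a(z)u)$. Lemma~\ref{interior}, applied with $u=v'/(4R)$, and homogeneity give
\[
|F(0,\Theta_az,D\Theta_a(z)v')-F(0,z,v')|\le R^K\mu .
\]
Moreover $|D\Theta_a(z)v'-v''|\le R^K\mu$. For every matrix $S$,
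\[
\big||Su|^p-|Su'|^p\big|\le C\|S\|^p|u-u'|^{p\wedge1}(|u|+|u'|)^{p-p\wedge1}.
\]
Using \eqref{H} once more, we find that the difference in (iii) is at most $R^K\mu^{p\wedge1}$. This is at most $1$ if $\mu$ is below a suitable negative power of $R$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{key}
For all large $R$ and all $f\in C^\infty_b$,
\[
\max_{0\le l\le\ell}\|Q^lf\|_{k,\alpha}\le R^K\|f\|_{k,\alpha}.
\]
\end{prop}
\begin{proof}
The case $\ell=1$ is clear, so let $\ell\ge2$. Put $u_l=Q^{\ell-l}f$ and
\[
B=\|f\|_{k,\alpha}+\max_l\|u_l\|_k,\qquad H=\max_l\sup_{x\ne x'}\frac{|D^ku_l(x')-D^ku_l(x)|}{|x'-x|^\alpha}.
\]
The number $H$ is finite because $u_l\in C_b^\infty$. The operator $Q$ contracts the supremum norm, and for $k\ge1$ we may assume by induction that the proposition holds for the pair $(k-1,1)$. Hence $B\le R^K\|f\|_{k,\alpha}$, and it remains to prove that $H\le R^KB$. Write
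\[
\Delta_l(x,x',v)=(D^ku_l(x')-D^ku_l(x))[v^k].
\]
We prove the following by induction on $j=-1,0,\dots,n$.

\medskip
\noindent\textbf{Claim $j$.} \emph{For every $N$ there is $A$ such that, for all large $R$,
\[
|\Delta_l(x,x',v)|\le(R^AB+R^{-N}H)\,|x'-x|^\alpha|v|^k
\]
whenever $l<\ell$ and $x,x'$ are within distance $R^{-A}$ of a common point of $Z_j$.}
\medskip

Claim $n$ with $N=1$ covers all pairs with $|x'-x|\le R^{-A}$. For the other pairs the H\"older quotient is at most $2R^AB$. Thus $H\le2R^AB+H/R$, which proves the proposition. Claim $-1$ is empty. We now assume Claim $j-1$ and fix $N$.

\smallskip
\emph{Step 1: parameters.} Let $N'$ be a large exponent, to be specified in Step 4. The exponents called $K$ will not depend on it. Let $A'\ge0$ be given by Claim $j-1$ with $N'$ in place of $N$. By Lemma~\ref{loj}, there is a negative power $\gamma$ of $R$ such that
\begin{equation}\label{drop}
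z\in\Omega^3,\ \lambda_j(z)<\gamma\quad\Longrightarrow\quad\dist(z,Z_{j-1})<\tfrac12R^{-A'}.
\end{equation}
For $j=0$ this is vacuous. Put $\mu=R^{-N'}$. Let $\eta$ be a negative power of $R$, so small that $R\eta\le\frac12R^{-A'}$ and $R^K\gamma^{-2}\eta\le\mu$ for the exponent $K$ in \eqref{taylor} below.

A \emph{state} is a tuple $\bz=(z,v_1,v_2,v_3)$ with $z\in Z_j$ and $v_i\in\R^n$. It represents the points $x=z+v_1$ and $x'=x+v_2$. We write
\[
\Delta_l(\bz)=\Delta_l(x,x',v_3),\qquad [\bz]=|v_2|^\alpha|v_3|^k,\qquad |\bz|=|v_1|+|v_2| .
\]
In Steps 2 and 3 we assume that
\begin{equation}\label{regular}
z\in\Omega^2,\qquad|\bz|\le\eta,\qquad l\le\ell-2 .
\end{equation}

\smallskip
\emph{Step 2: one time step.} By the chain rule,
\[
D^ku_l(x)[v_3^k]=\E\big[\Gamma^xD^ku_{l+1}(Y^x)[(DY^xv_3)^k]\big]+\text{lower order terms}.
\]
The lower order terms contain at most $k-1$ derivatives of $u_{l+1}$, so they are Lipschitz in $x$ with constant $CB|v_3|^k$. The dependence on $x$ through $\Gamma^x$ and $DY^x$ in the first term obeys the same bound. Since $0\le\Gamma^x\le1$,
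\begin{equation}\label{chain}
|\Delta_l(\bz)|\le\E\,|\Delta_{l+1}(Y^x,Y^{x'},DY^xv_3)|+CB[\bz].
\end{equation}
Put $z^*=Y^z$ and split the expectation over three events.

On $G_z^c$ the integrand is at most $H\Xi_z^s[\bz]$. By \eqref{bad}, this event contributes at most $R^{-N'}H[\bz]$.

On $G_z\cap\{\lambda_j(z^*)<\gamma\}$, the points $Y^x$ and $Y^{x'}$ are within $R\eta$ of $z^*$. By \eqref{drop}, they are within $R^{-A'}$ of a common point of $Z_{j-1}$. By Claim $j-1$, the integrand is at most $R^s(R^{A'}B+R^{-N'}H)[\bz]$.

It remains to treat the event $\cA=G_z\cap\{\lambda_j(z^*)\ge\gamma\}$.

\smallskip
\emph{Step 3: correction along the leaves.} On $\cA$ write $J=J^z_h$ and $\Pi=\Pi(z^*)$. By Lemma~\ref{inv} we have $z^*\in Z_j$, so $E(z^*)$ has rank exactly $j$ and its nonzero singular values are at least $\gamma$. With $E^+$ denoting the pseudoinverse, the vectors $a^i=E(z^*)^+Jv_i$ therefore satisfy
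\[
E(z^*)a^i=(I-\Pi)Jv_i,\qquad|a^i|\le R\gamma^{-1}|v_i|,\qquad i=1,2,3 .
\]
Define a new state $\bz'=(z',v_1',v_2',v_3')$ by
\[
z'=\Theta_{a^1}z^*,\qquad v_1'=Y^x-z',\qquad v_2'=\Theta_{-a^2}Y^{x'}-Y^x,\qquad v_3'=\Pi Jv_3 .
\]
By Lemma~\ref{inv}, $z'\in Z_j$. The points represented by $\bz'$ are $Y^x$ and $x''=\Theta_{-a^2}Y^{x'}$.

On $\cA$ the first two derivatives of $Y$ near $z$ are at most $R$. Also $\Theta_ay=y+E(y)a+O(R^K|a|^2)$ for $y$ near $z^*$ and small $a$. Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
|v_i'-\Pi Jv_i|&\le R^K\gamma^{-2}\eta\,|v_i|\le\mu|v_i|,\qquad i=1,2,3,\\
|DY^xv_3-v_3'-E(Y^x)a^3|&\le R^K\gamma^{-2}\eta\,|v_3|\le\mu|v_3| ,
\end{aligned}
\end{equation}
and we have $|a^1|,|a^2|\le\mu$. We claim that on $\cA$
\begin{equation}\label{cost}
|\Delta_{l+1}(Y^x,Y^{x'},DY^xv_3)-\Delta_{l+1}(\bz')|\le R^K(\gamma^{-1}B+\mu H)[\bz].
\end{equation}

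First replace $Y^{x'}$ by $x''$. These points are joined by an integral curve of $\sum_ia^2_iE_i$, and Lemma~\ref{gain} applies to $u_{l+1}=Qu_{l+2}$. So the change is at most $R^KB|a^2||v_3|^k\le R^K\gamma^{-1}B[\bz]$.

Next, if $k\ge1$, replace $DY^xv_3$ by $v_3'$ in the form $S=D^ku_{l+1}(x'')-D^ku_{l+1}(Y^x)$, one argument at a time. We have $|S|\le H|v_2'|^\alpha$ and $|v_2'|\le2R|v_2|$. Hence the error term in the second line of \eqref{taylor} contributes at most $R^K\mu H[\bz]$. By Lemma~\ref{gain}, the map $y\mapsto D^ku_{l+1}(y)[E_i(y),\cdot,\dots,\cdot]$ is Lipschitz with constant $R^KB$, and $E_i$ itself is Lipschitz near $z^*$ with constant $R^K$. Therefore
\[
|S[E_i(Y^x),\cdot,\dots,\cdot]|\le R^KB|v_2'| .
\]
So the term $E(Y^x)a^3$ contributes at most $R^K\gamma^{-1}B[\bz]$. This proves \eqref{cost}.

Provided $N'$ exceeds the exponent in Lemma~\ref{lyap}(iii), that lemma and \eqref{taylor} give $\Psi_{l+1}(z',v_i')\le\Psi_{l+1}(z^*,\Pi Jv_i)+|v_i|^p$ on $\cA$. By Lemma~\ref{lyap}(ii),
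\begin{equation}\label{super}
\E[\one_{\cA}\Psi_{l+1}(z',v_i')]\le\Psi_l(z,v_i),\qquad i=1,2,3 .
\end{equation}

\smallskip
\emph{Step 4: iteration.} If $l<\ell$ and \eqref{regular} fails, put $\cA=\emptyset$. There are three such cases.
\begin{itemize}
\item If $|\bz|>\eta$, then $|\Delta_l(\bz)|\le H[\bz]\le H(|\bz|/\eta)^{p-s}[\bz]$.
\item If $|\bz|\le\eta$ and $z\notin\Omega^2$, then $\Delta_l(\bz)=0$, since $u_l$ is supported in $\Omega^1$.
\item If $l=\ell-1$, then $|\Delta_l(\bz)|\le CB[\bz]$, since $Q$ is bounded on $C^{k,\alpha}_b$.
\end{itemize}
Together with Steps 2 and 3, this shows that for every state and every $l<\ell$,
\begin{equation}\label{rec}
|\Delta_l(\bz)|\le\E[\one_{\cA}|\Delta_{l+1}(\bz')|]+R^K\big(\gamma^{-1}R^{A'}B+R^{-N'}H+(|\bz|/\eta)^{p-s}H\big)[\bz].
\end{equation}

Start from $\bz_l=\bz$ with $z\in\Omega^2$ and $|\bz|\le\eta$. Repeat the transition $\bz\mapsto\bz'$ with independent Brownian increments, and kill the chain the first time $\cA$ fails. This gives a Markov chain $\bz_m=(z_m,v_{1,m},v_{2,m},v_{3,m})$, $l\le m<\ell$. By \eqref{super} and Lemma~\ref{lyap}(i),
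\[
\E[|v_{i,m}|^p;\text{ alive at }m]\le R^K|v_i|^p,\qquad i=1,2,3 .
\]
Since $\alpha+k=s<p$, H\"older's inequality yields
\[
\E\big[[\bz_m];\text{ alive}\big]\le R^K[\bz],\qquad\E\big[|\bz_m|^{p-s}[\bz_m];\text{ alive}\big]\le R^K|\bz|^{p-s}[\bz].
\]
We iterate \eqref{rec} at most $\ell\le R^K$ times and obtain
\[
|\Delta_l(\bz)|\le R^K\big(\gamma^{-1}R^{A'}B+R^{-N'}H+(|\bz|/\eta)^{p-s}H\big)[\bz].
\]
This also holds for $z\notin\Omega^2$ and $|\bz|\le\eta$, when the left side is zero.

The exponent $K$ does not depend on $N'$, so we may take $N'\ge N+K+1$ in Step 1. Then $A'$, $\gamma$ and $\eta$ are fixed. In the situation of Claim $j$ we have $|\bz|\le3R^{-A}$, and the claim follows for all sufficiently large $A$.
\end{proof}

\section{Kolmogorov equations}\label{kolsec}

\subsection{Preservation of regularity}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Choose $s<s'<p<p^*$ with $s'$ a non-integer. By Jensen's inequality, \eqref{H} holds for this $p$. Let $S_R=Q^\ell$ be the operator of Section~\ref{est}. It is a contraction on $C^0_b$. By Proposition~\ref{key} and mollification, its norm on $C_b^{s'}$ is at most $R^K$ for $R\ge R_0$.

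By the Markov property,
\[
S_Rg(x)=\E\Big[g(Y^x_t)\prod_{l<\ell}\chi(Y^x_{lh})\exp\Big(-\eps\int_0^t(\zeta c)(Y^x_r)\,dr\Big)\Big].
\]
This depends only on the values of $g$ on $\Omega^{n+7}$. On the event $\{\sup_{r\le T}w(X^x_r)\le R\}$, the integrand agrees with the one defining $P^{\eps c}_tg(x)$. By Assumption~\ref{A}, the complement of this event has probability at most $C_Nw(x)^{q_N}R^{-N}$ for every $N$. Consequently $S_Rf\to P^{\eps c}_tf$ pointwise for $f\in C^s_w$, and
\[
|S_{2R}g(x)-S_Rg(x)|\le C_Nw(x)^{q_N}R^{-N}\|g\|_0,\qquad g\in C^0_b .
\]

Let $\phi_x$ be the translate to $x$ of a fixed smooth function that equals $1$ on $B_1(0)$ and vanishes outside $B_2(0)$. By \eqref{interp}, the norm of $\phi_x(S_{2R}-S_R)$ on $C^s_b$ is at most
\[
C_N\big(w(x)^{q'_N}R^{-N}\big)^{1-s/s'}R^{K}.
\]
For $f\in\mathcal F$, we can multiply $f$ by a cutoff without changing $S_Rf$ or $S_{2R}f$, in such a way that the product has $C^s_b$-norm at most $R^{q}$. Here $q$ depends only on $\mathcal F$ and $w$. Taking $N$ large gives
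\[
\|S_{2R}f-S_Rf\|_{C^s(B_1(x))}\le Cw(x)^{q''}R^{-1}.
\]
Sum this over $R=2^iR_0$, $i\ge0$. Since $S_{R_0}f$ is bounded in $C^s_b$, again by \eqref{interp}, the result follows. All bounds are uniform in $t$ and $\eps$.
\end{proof}

\subsection{Necessity of the transverse moments}

\begin{prop}\label{nec}
Let $s>0$ be a non-integer, and suppose that the conclusion of Theorem~\ref{main}(i) holds when $\mathcal F$ is the unit ball of $C^s_b$. Then there are $C,q$ such that
\[
\E\,\|\Pi(X^x_t)J^x_t\|^s\le Cw(x)^q
\]
for every $(t,x)$ with an embedded leaf. If $2m<s<2m+2$ for an integer $m$ such that $m=0$ or $2m<p^*$, it suffices that the conclusion holds for $c=0$.
\end{prop}
\begin{proof}
Let $M$ be the leaf for $(t,x)$. Stein's regularised distance \cite[Chapter VI, Theorem 2]{Ste} is comparable to $\dist(\cdot,M)$, is smooth off the closure of $M$, and has $i$-th derivatives $O(\dist(\cdot,M)^{1-i})$, with constants independent of $M$. Raising it to the power $s$ and truncating smoothly gives a function $f$ with
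\[
\|f\|_{C^s_b}\le C,\qquad C^{-1}(\dist(\cdot,M)\wedge1)^s\le f\le C(\dist(\cdot,M)\wedge1)^s ,
\]
where $C$ is independent of $M$. Take $c=(1+|y|^2)^{m_0}$ with $m_0$ so large that $|Db|+|D\sigma|^2=o(c)$ at infinity. Put $u_\eps=P^{\eps c}_tf$.

We first show that, for $\eps>0$, all derivatives of $u_\eps$ of order less than $s$ vanish at $x$. Let $|y-x|<1$, let $D_r=|X^y_r-X^x_r|$, and let $\tau$ be the first time at which $D_r=1$. Put $\bar s=s\vee2$. By It\^o's formula and the choice of $c$, there is $C_\eps$ such that
\[
D_r^{\bar s}\exp\Big(-C_\eps r-\eps\int_0^rc(X^y_{r'})\,dr'\Big),
\]
stopped at $\tau$, is a supermartingale. Since $X^x_t\in M$, we have $f(X^y_t)\le C(D_t\wedge1)^s\le CD_{t\wedge\tau}^s$. Jensen's inequality gives $0\le u_\eps(y)\le C'_\eps|y-x|^s$, so the derivatives vanish.

The hypothesis and Taylor's formula now give a bound which is uniform in $\eps$:
\begin{equation}\label{vanish}
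u_\eps(y)\le Cw(x)^q|y-x|^s,\qquad|y-x|<1 .
\end{equation}
An embedded submanifold is locally closed. Hence, for every unit vector $v$,
\[
r^{-1}\dist(X^{x+rv}_t,M)\to|\Pi(X^x_t)J^x_tv|\quad\text{in probability as }r\downarrow0 .
\]
Put $y=x+rv$ in \eqref{vanish}. Fatou's lemma, applied as $r\downarrow0$ and then as $\eps\downarrow0$, gives $\E|\Pi(X^x_t)J^x_tv|^s\le Cw(x)^q$. This is the first assertion.

For the second assertion it is enough to prove \eqref{vanish} for $\eps=0$. We have $u_0(x)=0$. If $m\ge1$, apply Theorem~\ref{main}(i) with an order between $2m$ and $s\wedge p^*$. It shows that $u_\eps\to u_0$ in $C^{2m}$ near $x$, and the derivatives of $u_\eps$ up to order $2m$ vanish at $x$ by the bound $u_\eps(y)\le C'_\eps|y-x|^s$. So the same is true of $u_0$. If $s>2m+1$, the Taylor term of degree $2m+1$ vanishes as well, because it is odd and $u_0\ge0$. Thus \eqref{vanish} holds for $\eps=0$.
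\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The first assertion follows from Proposition~\ref{nec} and the definition of $p^*$. Suppose that $p^*$ is not a positive even integer and that the conclusion of (i) holds for $c=0$ and some $s>p^*$. Choose $m$ with $p^*<2m+2$ and either $m=0$ or $2m<p^*$. By \eqref{interp}, applied to $\phi_xP^0_t$, we may decrease $s$ so that $p^*<s<2m+2$. Proposition~\ref{nec} then gives $p^*\ge s$, a contradiction.
\end{proof}

\subsection{Classical solutions}

\begin{proof}[Proof of Theorem~\ref{cons}(i)]
We may assume that $s$ is not an integer. By Theorem~\ref{main}, the functions $u(t,\cdot)$, $t\le T$, are bounded in $C^s_w$. By dominated convergence, $u$ is continuous in $t$. The Arzel\`a--Ascoli theorem then shows that $u$, $Du$ and $D^2u$ are jointly continuous.

We have $u(t+\delta,\cdot)=P^c_\delta u(t,\cdot)$. It\^o's formula for $u(t,\cdot)$ and Assumption~\ref{A} show that the right derivative of $u$ in $t$ is $(L-c)u$. As this is continuous, $u\in C^{1,2}$ and \eqref{kol} holds.

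If $\tilde u$ is another solution bounded by a power of $w$, then $\tilde u(t-r,X^x_r)\exp(-\int_0^rc(X^x_{r'})dr')$ is a local martingale in $r$. Its supremum is integrable by Assumption~\ref{A}. So it is a martingale, and $\tilde u=u$.
\end{proof}

\section{Weak convergence rates}\label{weak}

Once Theorem~\ref{main} is available, the classical telescoping argument applies. Stopping the scheme outside a ball goes back to \cite{MT}, and the moment bound is of the type studied in \cite{HJ}.

\begin{proof}[Proof of Theorem~\ref{cons}(ii)]
The processes $e^{-C_mt}\cV(X^x_t)^m$ are supermartingales, so the maximal inequality gives Assumption~\ref{A} with $w=2+|x|$.

We first bound the moments of the scheme. Let $|y|\le\delta^{-\theta}$ and $\hat y=y+b(y)\delta+\sigma(y)W_\delta$. The ratio $(\cV(\hat y)-\cV(y))/\cV(y)$ is a polynomial in $\delta$ and $W_\delta$ without constant term. Its coefficients are at most $C\delta^{-\theta K_0}$, where $K_0$ depends only on the degrees of $\cV,b,\sigma$. Expand $\cV(\hat y)^m$, giving $W_\delta$ order one and $\delta$ order two. The terms of order at most two have expectation $\cV(y)^m+\delta L\cV^m(y)$. A term of order $i\ge3$ has expectation at most $C_m\cV(y)^m\delta^{i(1/2-\theta K_0)}$.

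If $\theta K_0\le\frac16$, it follows that $\E\cV(\hat y)^m\le(1+C_m\delta)\cV(y)^m$. The scheme does not move from points with $|y|>\delta^{-\theta}$. Hence all moments of $Y_k$ are bounded uniformly in $k\le N$ and $N$.

By Theorem~\ref{main}, the functions $g=P^0_tf$, $t\le T$, are bounded in $C^4_w$. It\^o's formula applied twice, and Taylor's formula, show that $P^0_\delta g(y)$ and $\E g(\hat y)$ both equal
\[
g(y)+\delta Lg(y)+O(\delta^2w(y)^q).
\]
For $|y|>\delta^{-\theta}$ we have instead $|P^0_\delta g(y)-g(y)|\le Cw(y)^q\le C\delta^2w(y)^{q+2/\theta}$. So each of the $N$ terms in
\[
\E f(Y_N)-\E f(X^x_T)=\sum_{k<N}\E\big[P^0_{T-(k+1)\delta}f(Y_{k+1})-P^0_{T-k\delta}f(Y_k)\big]
\]
is $O(\delta^2)$.
\end{proof}

\section{Examples}\label{examples}

\subsection{A pointwise condition}

\begin{prop}\label{point}
Let Assumption~\ref{A} hold. Suppose that for every $p$ there is $C_p$ such that
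\begin{equation}\label{onesided}
\langle v,Db(x)v\rangle+p\sum_{i=1}^d|DV_i(x)v|^2\le C_p\log w(x)
\end{equation}
for all $x$ and all unit vectors $v\perp\cL(x)$. Then $p^*=\infty$. In particular, $p^*=\infty$ if the parabolic H\"ormander condition holds outside a bounded set.
\end{prop}
\begin{proof}
Let $p\ge2$, $G=pC_p\log w$ and $v_t=\Pi(X^x_t)J^x_tv$. By Lemma~\ref{inv}, $|v_r|\le|J^x_r(J^x_t)^{-1}v_t|$ for $r\ge t$. By \eqref{onesided}, the It\^o drift of $|J^x_r(J^x_t)^{-1}v_t|^p$ at $r=t$ is at most $G(X^x_t)|v_t|^p$.

Let $\tau$ be the exit time of $X^x$ from a ball, and put $M_t=|v_{t\wedge\tau}|^p\exp(-\int_0^{t\wedge\tau}G(X^x_r)dr)$. By uniform continuity on the ball, the conditional expectation of $M_{t+\delta}$ at time $t$ is at most $(1+o(\delta))M_t$, uniformly in $t$. Iterating and letting $\delta\to0$ gives $\E M_t\le|v|^p$. Now remove the stopping by Fatou's lemma and apply the Cauchy--Schwarz inequality:
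\[
\E|v_t|^{p/2}\le|v|^{p/2}\Big(\E\sup_{r\le T}w(X^x_r)^{pC_pT}\Big)^{1/2}\le Cw(x)^q|v|^{p/2}.\qedhere
\]
\end{proof}

When imposed for all $v$, \eqref{onesided} is a one-sided logarithmic Lipschitz condition of the kind used in \cite{Chak,CHJ}. For instance, suppose that $U$ is as in \cite[Theorem 1.2]{Chak} and that $|Db|+|D\sigma|^2\le C(1+U)^a$ for some $a\in(0,1)$. Then $w=C\exp((1+U)^a)$ satisfies Assumption~\ref{A} and \eqref{onesided}, because $\sup_tU(X^x_t)-CU(x)$ has an exponential tail, uniformly in $x$. Proposition~\ref{point} requires the bound only in the directions that the brackets do not reach.

\subsection{Stochastic Duffing--van der Pol equation}

Let $\alpha_3\ge0$, let $\beta_1,\beta_2,\beta_3$ be not all zero, and consider
\begin{align*}
dx_1&=x_2\,dt,\\
dx_2&=(\alpha_1x_1-\alpha_2x_2-\alpha_3x_1^2x_2-x_1^3)\,dt+\beta_1x_1\,dW^1+\beta_2x_2\,dW^2+\beta_3\,dW^3 .
\end{align*}
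This is the model of \cite{HJ}; the treatment in \cite{Chak} assumes $\beta_2=0$ and $\alpha_3>0$. The function $\cV=2+\frac12x_1^4+x_2^2$ satisfies $L\cV\le C\cV$ and $|\sigma^\top\nabla\cV|\le C\cV$, hence the Lyapunov hypothesis of Theorem~\ref{cons}(ii).

Up to a constant factor, one of the noise fields is $\varphi\partial_2$ with $\varphi\in\{x_1,x_2,1\}$. Where $\varphi\ne0$, this field and its bracket with $V_0$ span $\R^2$. So $Z_1\subset\{\varphi=0\}$, and $Z_1$ is invariant under the flow of $V_0$ by Lemma~\ref{inv}. This forces $x_2=0$ and $x_1^3=\alpha_1x_1$ on $Z_1$, so $Z_1$ is finite. By Proposition~\ref{point}, $p^*=\infty$. Thus all orders of regularity are preserved, with polynomial bounds, and the stopped Euler scheme has weak order one.

\subsection{Lorenz system with multiplicative noise}

Let $\alpha_1>0$, $\alpha_2\ge0$ and $\beta_3\ne0$, and consider
\begin{align*}
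dx_1&=\alpha_1(x_2-x_1)\,dt+\beta_1x_1\,dW^1,\\
dx_2&=(\alpha_2x_1-x_2-x_1x_3)\,dt+\beta_2x_2\,dW^2,\\
dx_3&=(x_1x_2-\alpha_3x_3)\,dt+\beta_3x_3\,dW^3 .
\end{align*}
Here $\cV=1+|x|^2$ gives Assumption~\ref{A}. Start at $(0,0,-1)$. The solution is $(0,0,-S_t)$, where $S$ is a geometric Brownian motion. The negative $x_3$-axis is an embedded leaf. The transverse derivative $(\xi_1,\xi_2)$ in the direction $(1,1,0)$ solves
\[
d\xi_1=\alpha_1(\xi_2-\xi_1)\,dt+\beta_1\xi_1\,dW^1,\qquad d\xi_2=((\alpha_2+S)\xi_1-\xi_2)\,dt+\beta_2\xi_2\,dW^2 .
\]
Let $G_1,G_2$ be the geometric Brownian motions, started at $1$, that solve these equations without the coupling terms. The ratios $\bar\xi_i=\xi_i/G_i$ are positive and satisfy
\[
(\bar\xi_1\bar\xi_2)'=\alpha_1\frac{G_2}{G_1}\bar\xi_2^2+(\alpha_2+S)\frac{G_1}{G_2}\bar\xi_1^2\ge2\sqrt{\alpha_1S}\;\bar\xi_1\bar\xi_2 .
\]
Therefore $\xi_1\xi_2\ge G_1G_2\exp(2\int_0^t\sqrt{\alpha_1S_r}\,dr)$. By Jensen's inequality, the integral dominates a non-degenerate lognormal variable, which is independent of $G_1G_2$. So $|\xi_t|$ has no finite moment of positive order for any $t>0$, and $p^*=0$.

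By Proposition~\ref{nec} and \eqref{interp}, the transition semigroup preserves no class $C^s_w$ with $s>0$ non-integer, in the sense of Theorem~\ref{main}(i). With non-degenerate additive noise, the same drift has $p^*=\infty$ by Proposition~\ref{point}.

\subsection{Finite thresholds}

For $\beta>0$ consider
\[
dy=-y^3\,dt+dW,\qquad dx=-x^3\,dt+\beta x\circ d(y^4).
\]
The coefficients are polynomial. By Young's inequality, $\cV_m=1+x^{2m}+y^{6m+6}$ satisfies $L\cV_m\le C_m\cV_m$, so Assumption~\ref{A} holds with $w=2+|(x,y)|$.

In the coordinates $y$ and $\xi=xe^{-\beta y^4}$ we have $V_1=\partial_y$ and $V_0=-y^3\partial_y-\xi^3e^{2\beta y^4}\partial_\xi$. Hence $\cL=\R^2$ for $x\ne0$, and $\cL=\R\partial_y$ for $x=0$. All leaves are embedded. On $\{x=0\}$ the transverse derivative is $\exp(\beta(y_t^4-y_0^4))$, and
\[
Le^{\theta y^4}=\big((8\theta^2-4\theta)y^6+6\theta y^2\big)e^{\theta y^4}.
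\]
For $0<\theta<\frac12$ this is bounded above, so \eqref{H} holds for $p<1/(2\beta)$.

Suppose that $\frac12<\theta<\beta p^*$, and put $m(t)=\E e^{\theta y_t^4}$. The same moment with a slightly larger $\theta$ is bounded on $[0,T]$, which justifies Dynkin's formula. Jensen's inequality then gives $m'\ge C^{-1}m(\log m)^{3/2}-C$. For large $y_0$ this forces $m$ to explode before time $T$, a contradiction. Hence $p^*=1/(2\beta)$, and every positive number is the exact regularity threshold of some polynomial equation in the plane.

\appendix
\section{Auxiliary results}

We use the following case of Kusuoka's theorem \cite[Theorem 2]{Kus03}. Let $\tilde U_0,\dots,\tilde U_d$ be vector fields of class $C^\infty_b$ on a Euclidean space, with diffusion semigroup $\tilde P_r$, and let $\tilde\fB$ be formed from them as $\fB$ is formed from the $V_i$. Assume that finitely many elements of $\tilde\fB$ generate all the others over $C^\infty_b$. Then for all $\tilde A_1,\dots,\tilde A_j\in\tilde\fB$ there is $C$ such that
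\begin{equation}\label{kus}
\|\tilde A_1\cdots\tilde A_j\tilde P_rg\|_0\le C\|g\|_0,\qquad r\in[\tfrac12,1],\quad g\in C^\infty_c .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{interior}]
Rescale time by the factor $h/\Lambda^2$. This multiplies each $A_i$ by a fixed power of that factor, and reduces the lemma to the case $h=\Lambda=1$. Regard time as a coordinate $y_0\in(-1,1)$. Regard the coefficients of the $U_i$ as further coordinates in $[-1,1]$, along which nothing moves. We then have one polynomial system, which depends only on $m,d,D$.

Put $\bar U_0=\partial_{y_0}+U_0$ and $\varphi=\prod_{j=0}^m(1-y_j^2)$, and define
\[
\tilde U_i=\varphi U_i\quad(i\ge1),\qquad\tilde U_0=\varphi^2\bar U_0-\tfrac12\varphi\sum_{i\ge1}(U_i\varphi)U_i .
\]
The generator of these fields is $\tilde L=\varphi^2(\bar U_0+\frac12\sum U_i^2)$.

Write every coordinate as the sine of an angle. Each $\tilde U_i$ is divisible by every $1-y_j^2$. In the angles it therefore becomes a vector field with trigonometric polynomial coefficients, defined on the whole space and vanishing on the faces of the cube $\{|y_j|<1,\ 0\le j\le m\}$. The ring of trigonometric polynomials is Noetherian, so $\tilde\fB$ is finitely generated over it. Thus \eqref{kus} applies.

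Fix $\rho\in C_c^\infty((\frac12,1))$ with $\rho\ge0$ and $\int\rho=1$, and let $S=\int\rho(r)\tilde P_r\,dr$. Since $\tilde L\tilde P_rg=\partial_r\tilde P_rg$,
\[
\tilde U_0Sg=-\int\rho'(r)\tilde P_rg\,dr-\tfrac12\sum_{i\ge1}\tilde U_i^2Sg .
\]
Together with \eqref{kus}, this shows that $\|\tilde ASg\|_0\le C_{\tilde A}\|g\|_0$ for every $\tilde A$ in the Lie algebra generated by $\tilde U_0,\dots,\tilde U_d$.

On the open cube, consider the combinations of such $\tilde A$ whose coefficients are polynomials divided by powers of $\varphi$. They are closed under Lie brackets and include $\bar U_0,U_1,\dots,U_d$. So they include every $A_i$, because $\partial_{y_0}$ commutes with all the $U_i$. It follows that
\[
|A_iSg|\le C\|g\|_0\qquad\text{on }\{0\}\times[-\tfrac12,\tfrac12]^m,
\]
uniformly in the coefficients. Integrate this along the given integral curve. The probability measures that $S$ assigns to its two endpoints are then at most $C|a|$ apart in total variation.

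It remains to check that $SF(0,y)=F(0,y)$, where $F$ is extended by zero. The $\tilde L$-diffusion never reaches the faces of the cube, since its vector fields are smooth and vanish there. By uniqueness in law, when started at $(0,y)$ it is distributed as $(\tau_r,\xi^y_{\tau_r})$, where $\tau_r$ is the inverse of $t\mapsto\int_0^t\varphi(t',\xi^y_{t'})^{-2}dt'$. In particular, each $\tau_r$ is a stopping time smaller than the exit time from the cube. As $F$ is harmonic, $\tilde P_rF(0,y)=F(0,y)$ for every $r$. The total variation bound now gives the lemma.
\end{proof}

\end{document}
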